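\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\conn}{\operatorname{conn}}
\newcommand{\rconn}{\overline{\operatorname{conn}}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Splitting monomial ideals modulo a variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of H\`a and Van Tuyl for the graded
Betti numbers of an edge ideal with a splitting edge or a splitting vertex,
and of a facet ideal with a splitting facet. All three come from one
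observation: if $I=J+K$ and $J\cap K\subseteq xK$ for a variable $x$, then
$I/xI$ is a direct sum. For edges and facets, this removes the need for any
mapping cone or long exact sequence. For vertices, it leaves a single
comparison of degrees.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$, a finite set of variables $V$, and the standard grading on
$R=k[V]$. For a finitely generated graded $R$-module $M$, the {\it graded
Betti number} $\beta_{i,j}(M)$ counts the copies of $R(-j)$ in the $i$th term
of the minimal free resolution of $M$. For a proper ideal $A$ we put
$\beta_{-1,0}(A)=1$ and $\beta_{-1,j}(A)=0$ for $j\neq0$, so that
$\beta_{i,j}(R/A)=\beta_{i-1,j}(A)$ for every $i\geq0$.

The edges of a simple graph $G$ on $V$, read as monomials, generate
Villarreal's {\it edge ideal} $\I(G)$ \cite{V}. Likewise, the facets of a
simplicial complex $\Delta$ generate Faridi's {\it facet ideal} $\I(\Delta)$
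\cite{Far}. The purpose of this paper is to simplify the proofs of the two
main theorems of H\`a and Van Tuyl \cite{HVT}, which describe the effect on
Betti numbers of deleting an edge, a vertex or a facet. The terminology is
recalled in Section~2.

\begin{theorem}[{\cite[Theorem 1.1]{HVT}}]\label{main1}
The following hold for every simple graph $G$ and all $i,j\geq0$.

\noindent
$(i)$ {\rm (Theorem \ref{edge})} For a splitting edge $e=uv$, with
$H=G\backslash(N(u)\cup N(v))$ and $n=|N(u)\cup N(v)|-2$,
\begin{equation}\label{eq:edge}
\beta_{i,j}(\I(G))=\beta_{i,j}(\I(G\backslash e))
+\sum_{l=0}^{i}\binom{n}{l}\beta_{i-l-1,j-2-l}(\I(H)).
\end{equation}

\noindent
$(ii)$ {\rm (Theorem \ref{vertex})} For a vertex $v$ with neighbors
$v_1,\ldots,v_d$, put $G_r=G\backslash(N(v)\cup N(v_r))$, and let $G_{(v)}$
consist of the edges that meet $N(v)$ and do not contain $v$. With
$L=v\I(G_{(v)})+\sum_{r=1}^{d}vv_r\I(G_r)$,
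\begin{equation}\label{eq:vertex}
\beta_{i,j}(\I(G))=\beta_{i,j}(\I(\K_{1,d}))
+\beta_{i,j}(\I(G\backslash\{v\}))+\beta_{i-1,j}(L),
\end{equation}
where the last term is omitted if $i=0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HVT}; Theorem \ref{facet} below}]
\label{main2}
For a splitting facet $F$ of $\Delta$, with
$\Omega=\Delta\backslash\conn_\Delta(F)$, and for all $i,j\geq0$,
\begin{multline}\label{eq:facet}
\beta_{i,j}(\I(\Delta))=\beta_{i,j}(\I(\Delta\backslash F))\\
+\sum_{p=0}^{i}\sum_{q=0}^{j-|F|}
\beta_{p-1,q}(\I(\rconn_\Delta(F)))\,\beta_{i-p-1,j-|F|-q}(\I(\Omega)).
\end{multline}
\end{theorem}

In each case the ideal is a sum $I=J+K$, where $J$ is generated by the deleted
monomials and $K$ by the remaining ones. The proofs in \cite{HVT} rest on the
splitting theorem of Eliahou and Kervaire \cite{EK}, in the graded form due to
Fatabbi \cite{Fat}. Shorter arguments are now available. Francisco, H\`a and
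Van Tuyl \cite[Corollaries 2.7 and 3.1]{FHV} treat a vertex with the long
exact sequence of Tor. They show that the map induced by $J\cap K\to K$
vanishes by comparing multidegrees, and that the map induced by $J\cap K\to J$
vanishes by comparing degrees. For an edge or a facet $F$, one can combine
\cite[Theorem 3.2]{HVT2} with a criterion of Sharifan
\cite[Theorem 2.4]{Sh}. She lifts the multiplication map $R/(K:F)\to R/K$ to
minimal resolutions, and factors the lift to see that its mapping cone is
minimal. These are the shortest proofs that we know of. Formula
\eqref{eq:edge} can also be reached topologically, from Hochster's formula and
the wedge decompositions of independence complexes collected in \cite{A}.

Our approach is to compare the modules themselves. In all three cases there is
a variable $x$ with $J\cap K\subseteq xK$, and this forces
\[
I\qquad\mbox{and}\qquad K\oplus J/(J\cap K)
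\]
to become isomorphic modulo $x$. The two modules therefore have the same Betti
numbers (Theorem \ref{key}). Formulas \eqref{eq:edge} and \eqref{eq:facet}
follow by writing down the second summand, and no comparison map between
resolutions is ever formed. The same observation replaces the multigraded part
of the proof of \eqref{eq:vertex}. There the saving is smaller, since we keep
the degree comparison of \cite{FHV} as the last step. Thus one elementary
statement serves in place of two separate criteria, and only one of the three
comparison maps above remains. We use no splitting theorem, no Tor, no
multigrading and no simplicial homology.

The idea has predecessors. Splitting a summand off
$\mathfrak m/x\mathfrak m$ is a step in the textbook proof of the
Auslander--Buchsbaum--Serre theorem \cite[Theorem 19.2]{M}, and Striuli
\cite{St} has studied extensions that split modulo an ideal. Closest to our
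work is a result of Boocher \cite{B}, who reduces a minimal resolution modulo
a variable. As stated in \cite[Proposition 3.2]{BS}, it is essentially the
case of Theorem \ref{key} in which $x$ divides no generator of $K$. Boocher
and Seiner \cite[Corollary 3.6]{BS} also split a cyclic summand off $(I:x)/I$
for certain ideals $I$, in order to bound Betti numbers from below. What we
add is that the one inclusion $J\cap K\subseteq xK$ yields the direct sum at
once and accounts for all three formulas.

Section 2 contains the background and Theorem \ref{key}. Sections 3, 4 and 5
apply it to edges, vertices and facets.

\section{Preliminaries}

\subsection{Graphs and simplicial complexes}
We identify a subset of $V$ with the product of its elements. In a graph $G$,
the set of neighbors of $v$ is $N(v)$. Deleting an edge $e$ gives
$G\backslash e$, and deleting a set $W$ of vertices, with all edges that meet
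it, gives $G\backslash W$. The star with $d$ edges is $\K_{1,d}$.

We specify simplicial complexes by their facets. Given a facet $F$ of
$\Delta$, the other facets form $\Delta\backslash F$. The complex
$\conn_\Delta(F)$ consists of the facets linked to $F$ by a chain of facets in
which consecutive members meet, and the remaining facets form
$\Delta\backslash\conn_\Delta(F)$. The facets of $\rconn_\Delta(F)$ are the
inclusion-minimal sets among the $E\backslash F$, where $E\neq F$ is a facet
of $\conn_\Delta(F)$.

\subsection{Splittings, Betti numbers, and reduction modulo a variable}
Write $\G(I)$ for the set of minimal monomial generators of a monomial ideal
$I$.

\begin{definition}[see \cite{EK,HVT}]\label{splitting}
A sum $I=J+K$ of nonzero monomial ideals is a {\it splitting} if
$\G(I)=\G(J)\sqcup\G(K)$ and there are maps $\phi:\G(J\cap K)\to\G(J)$ and
$\psi:\G(J\cap K)\to\G(K)$ such that
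\begin{enumerate}
\item[(a)] $w=\lcm(\phi(w),\psi(w))$ for each $w$, and
\item[(b)] $\lcm\phi(S)$ and $\lcm\psi(S)$ are proper divisors of $\lcm S$ for
each nonempty $S\subseteq\G(J\cap K)$.
\end{enumerate}
We call $e$ a {\it splitting edge} if $(e)+\I(G\backslash e)$ is a splitting,
and $F$ a {\it splitting facet} if $(F)+\I(\Delta\backslash F)$ is one.
\end{definition}

We need two textbook facts, and we recall why they hold.

\begin{lemma}\label{standard}
{\rm (a)} If a variable $x$ is a nonzerodivisor on $M$, then $M$ has the same
graded Betti numbers over $R$ as $M/xM$ has over $R/(x)$.

{\rm (b)} If $A$ and $B$ are proper monomial ideals generated in disjoint sets
of variables, then
\[
\beta_{i,j}(R/(A+B))=\sum_{p=0}^{i}\sum_{q=0}^{j}
\beta_{p-1,q}(A)\,\beta_{i-p-1,j-q}(B).
\]
\end{lemma}

\begin{proof}
(a) The minimal resolution $\cdots\to P_1\to P_0\to M\to0$ stays minimal
modulo $x$. It also stays exact. Indeed, if $\partial a=xb$, then
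$\partial b=0$, because $x$ is a nonzerodivisor on every term. So
$b=\partial c$, and $a-xc$ is a cycle, hence a boundary.

(b) Resolve the quotients by $A$ and by $B$ minimally over the polynomial
rings in two complementary sets of variables. Since $\otimes_k$ is exact, the
tensor product over $k$ of these resolutions is a minimal resolution of
$R/(A+B)$.
\end{proof}

All three formulas will be deduced from the next result.

\begin{theorem}\label{key}
Let $J$ and $K$ be square-free monomial ideals, and put $L=J\cap K$. If some
variable $x$ satisfies $J\subseteq(x)$ and $L\subseteq xK$, then
\[
\beta_{i,j}(J+K)=\beta_{i,j}(K)+\beta_{i,j}(J/L)
\quad\mbox{for all $i,j\geq0$.}
\]
\end{theorem}

\begin{proof}
We have isomorphisms of graded modules
\[
J+K\cong\frac{J\oplus K}{\{(w,-w)\mid w\in L\}}
\qquad\mbox{and}\qquad
(J/L)\oplus K\cong\frac{J\oplus K}{\{(w,0)\mid w\in L\}}.
\]
The two quotients coincide modulo $x$, since $(0,w)\in x(J\oplus K)$ for all
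$w\in L$. By Lemma \ref{standard}(a), it remains to see that $x$ is a
nonzerodivisor on both. This is clear for the ideals $J+K$ and $K$. As for
$J/L$, let $f\in J$ with $xf\in L$. Since $x$ divides $f$, we get $f^2\in K$.
But $K$ is radical, so $f\in J\cap K=L$.
\end{proof}

\section{Splitting Edges}

When $J$ is principal, the definition of a splitting supplies the variable
$x$; compare \cite[Theorem 3.2]{HVT2}. We allow a generator of any degree, for
use in Section~5.

\begin{lemma}\label{principal}
Let $F$ be a square-free monomial and $K$ a square-free monomial ideal. If
$(F)+K$ is a splitting, then for all $i,j\geq0$,
\[
\beta_{i,j}((F)+K)=\beta_{i,j}(K)+\beta_{i,j-|F|}(R/(K:F)).
\]
\end{lemma}

\begin{proof}
Put $L=(F)\cap K$ and $S=\G(L)$. By Definition \ref{splitting}(a),
$\lcm S=\lcm(F,\lcm\psi(S))$, so by (b), $F$ does not divide $\lcm\psi(S)$.
Hence some variable $x$ of $F$ divides no $\psi(w)$. Then $x\psi(w)$ divides
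$w$ for every $w\in S$, and so $L\subseteq xK$. Now apply Theorem \ref{key},
noting that $(F)/L\cong(R/(K:F))(-|F|)$.
\end{proof}

\begin{theorem}\label{edge}
Formula \eqref{eq:edge} holds for every splitting edge $e=uv$.
\end{theorem}

\begin{proof}
Let $K=\I(G\backslash e)$, and let $z_1,\ldots,z_n$ be the vertices of
$N(u)\cup N(v)$ other than $u$ and $v$. The ideal $K:uv$ is generated by the
monomials $m\backslash\{u,v\}$, where $m\neq e$ is an edge. The edges that
meet $e$ give $z_1,\ldots,z_n$. Every other edge gives itself, and it either
contains some $z_r$ or is an edge of $H$. Thus
\begin{equation}\label{colon}
K:uv=(z_1,\ldots,z_n)+\I(H).
\end{equation}
For $A=(z_1,\ldots,z_n)$, the Koszul complex shows that $\beta_{p-1,q}(A)$ is
$\binom{n}{p}$ if $q=p$ and is zero otherwise. So Lemma \ref{standard}(b)
identifies $\beta_{i,j-2}(R/(K:uv))$ with the sum in \eqref{eq:edge}, and
Lemma \ref{principal} finishes the proof.
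\end{proof}

\begin{remark}
In practice one recognizes a splitting edge by the condition
$N(u)\subseteq N(v)\cup\{v\}$, up to exchanging $u$ and $v$
\cite[Section 3]{HVT}. Starting from this condition, no maps $\phi,\psi$ need
be built. Each $vz_r$ lies in $K$, so \eqref{colon} gives
$(uv)\cap K=uv(K:uv)\subseteq uK$, and Theorem \ref{key} applies with $x=u$.
\end{remark}

\begin{example}
For a triangle, take $J=(uv)$ and $K=(uz,vz)$. The ideal $I=J+K$ is an
indecomposable module, but $L=(uvz)\subseteq uK$, and so
$I/uI\cong K/uK\oplus k[v](-2)$. The minimal resolutions of $K$ and $J/L$ are
$R(-3)\to R(-2)^2$ and $R(-3)\to R(-2)$. Their terms add up to those of the
resolution $R(-3)^2\to R(-2)^3$ of $I$.
\end{example}

\section{Splitting Vertices}

In \cite{HVT}, a vertex $v$ is called {\it splitting} if some edge contains
$v$ and some edge does not. We do not need this restriction. Keep the notation
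of Theorem \ref{main1}$(ii)$, and put
\[
J=(vv_1,\ldots,vv_d)=\I(\K_{1,d})
\qquad\mbox{and}\qquad K=\I(G\backslash\{v\}).
\]
We first check, as in \cite{HVT}, that $L$ is the relevant intersection.

\begin{lemma}\label{intersection}
We have $J\cap K=L$.
\end{lemma}

\begin{proof}
Each listed generator of $L$ lies in both $J$ and $K$. Conversely, $J\cap K$
is generated by the monomials $w=\lcm(vv_r,m)$, where $m$ is an edge not
containing $v$. If $m$ meets $N(v)$, then $w$ is a multiple of
$vm\in v\I(G_{(v)})$. If $m$ contains a neighbor $y$ of $v_r$, then $w$ is a
multiple of $vv_ry\in v\I(G_{(v)})$. Otherwise $m$ is an edge of $G_r$, and
$w=vv_rm\in vv_r\I(G_r)$.
\end{proof}

\begin{theorem}\label{vertex}
Formula \eqref{eq:vertex} holds for every vertex $v$.
\end{theorem}

\begin{proof}
The generators of $L$ show that $L\subseteq vK$. By Lemma \ref{intersection}
and Theorem \ref{key},
\[
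\beta_{i,j}(\I(G))=\beta_{i,j}(K)+\beta_{i,j}(J/L).
\]
Let $P_\bullet$ and $Q_\bullet$ be the minimal resolutions of $L$ and $J$.
Since $L$ is generated in degrees at least $3$, the module $P_i$ is generated
in degrees at least $i+3$. Since $J\cong(v_1,\ldots,v_d)(-1)$, the Koszul
complex shows that $Q_i$ is generated in degree $i+2$. A graded lift
$P_\bullet\to Q_\bullet$ of the inclusion $L\subseteq J$ therefore has no unit
entries, and its mapping cone is a minimal resolution of $J/L$. The $i$th term
of this cone is $Q_i\oplus P_{i-1}$, with $P_{-1}=0$, which gives
\eqref{eq:vertex}.
\end{proof}

\section{Splitting Facets}

The passage from edges to facets changes only the colon ideal.

\begin{theorem}\label{facet}
Formula \eqref{eq:facet} holds for every splitting facet $F$.
\end{theorem}

\begin{proof}
For $K=\I(\Delta\backslash F)$, the ideal $K:F$ is generated by the monomials
$E\backslash F$, where $E\neq F$ is a facet. Those with $E$ in
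$\conn_\Delta(F)$ generate $\I(\rconn_\Delta(F))$. The others have
$E\backslash F=E$ and generate $\I(\Omega)$. Hence
\[
K:F=\I(\rconn_\Delta(F))+\I(\Omega).
\]
No facet of $\Omega$ meets a facet of $\conn_\Delta(F)$, so the two summands
are generated in disjoint sets of variables. Lemmas \ref{principal} and
\ref{standard}(b) now give \eqref{eq:facet}.
\end{proof}

\begin{remark}
Suppose that a vertex $x$ of $F$ lies in no other facet, as happens when $F$
is a leaf in the sense of \cite{Far}. Then $(F)\cap K\subseteq(x)\cap K=xK$,
and Theorem \ref{key} applies directly. So \eqref{eq:facet} holds for leaves,
which is the case used in \cite{HVT} for simplicial forests, and again no maps
$\phi,\psi$ have to be built.
\end{remark}

\end{document}
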